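# A short proof of the transmission formula for random media with mirror symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borcea and Garnier computed the mean intensity transmitted through a barrier placed between a randomly layered medium and its mirror image. We give a simpler proof of their theorem. Splitting the wave into odd and even parts writes the transmission coefficient as half the difference of two values of one Möbius map, and the series for the mean intensity is Parseval's identity for this difference. The phase averaging, previously taken from diffusion approximation theory, is derived from stationarity, with an error bound that depends neither on the barrier nor on the length of the medium. The same method gives their two theorems for waveguides.

## 1. Introduction

A barrier may transmit more energy when it is surrounded by disorder, provided that the disorder on one side mirrors that on the other. This interference effect was predicted for double quantum dots in [13], found for diffusive slabs in [4], and measured with microwaves in [5]. It has recently been proposed as a way of sensing through a barrier [14].

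A mathematical analysis is due to Borcea and Garnier [3]. Their main result, [3, Theorem 1], concerns layered media. It gives the transmission coefficient of the system, and its mean square as a series in the moments of the transmission coefficient of one random section. The proof computes the propagator of the barrier, relates the scattering matrices of the two sections, and applies a composition law twice. The intensity is then expanded in a fourfold series. This series is reduced using the vanishing of the unbalanced moments of the reflection coefficient, which is quoted from the diffusion approximation theory of [6].

The purpose of this paper is to show that these steps can be avoided. We solve the wave equation on one side only, so there are no scattering matrices to compose. The answer comes out as a single power series, and the weights in the theorem are the squared moduli of its coefficients. With the phase property quoted in [3], the proof would end there. We also remove that input, by observing that a thin slab can be added at either end of a stationary medium with the same effect in law.

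The tools are classical. The parity decomposition of a symmetric scatterer was used for chaotic cavities in [8, 2], and the expression of the transmitted intensity as a squared sine appears in [11]. Symmetric disordered conductors were considered in [10]. The angle variable is Prüfer's [12]. Averaging over a uniform reflection phase is a basic step in the scaling theory of [1], and it is well known that translating a medium rotates this phase. Our contribution is the resulting proof and the uniform estimate in Lemma 2, for which we know no earlier source. A related paper, *Symmetry-induced enhancement of transmission through a disordered system*, is cited in [14], but we have not seen its text.

Section 2 treats layered media and contains the main theorem. Section 3 treats waveguides and is not needed for that theorem. Section 4 is a summary. The proofs are in the appendixes.

## 2. Transmission in randomly layered media

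We describe the model in section 2.1, the barrier in section 2.2 and the random section in section 2.3. The theorem is in section 2.4. The frequency $\omega>0$ is fixed and is omitted from the notation.

### 2.1. Setup

The time-harmonic pressure $p$ and velocity $u$ are continuous and satisfy

$$
p'=i\omega\rho\,u,\qquad u'=i\omega K^{-1}p,\qquad z\in\mathbb R. \tag{2.1}
$$

As in [3], the density and the bulk modulus are

$$
(\rho,K^{-1})=\begin{cases}(\rho_1,\,K_1^{-1}),&|z|<d/2,\\ \big(\rho_0,\,K_0^{-1}[1+\mu(|z|)]\big),&d/2\le|z|\le L,\\ (\rho_0,\,K_0^{-1}),&|z|>L.\end{cases}
$$

Here $\mu$ is a stationary process on $\mathbb R$ with mean zero, $|\mu|<1$ and covariance $C(z)=\mathbb E[\mu(0)\mu(z)]$. Let $c_j=\sqrt{K_j/\rho_j}$, $\zeta_j=\sqrt{K_j\rho_j}$ and $k=\omega/c_0$. Outside the barrier, the right and left going amplitudes are, up to a common constant factor,

$$
a=(\zeta_0u+p)e^{-ikz},\qquad b=(\zeta_0u-p)e^{ikz}. \tag{2.2}
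$$

The solution with $a(-L)=1$ and $b(L)=0$ defines the transmission coefficient $\mathcal T=a(L)$ and the reflection coefficient $\mathcal R=b(-L)$. Their values for $\mu=0$ are the coefficients $T_1$ and $R_1$ of the barrier.

### 2.2. Odd and even waves at the barrier

Let $k_1=\omega/c_1$, and consider the two solutions of (2.1) given inside the barrier by

$$
(p_+,u_+)=(i\zeta_1\sin k_1z,\ \cos k_1z),\qquad (p_-,u_-)=(\zeta_1\cos k_1z,\ i\sin k_1z).
$$

The coefficients of (2.1) are even, so these solutions keep their parities on the whole line. In terms of (2.2),

$$
a_\pm(-z)=\pm b_\pm(z),\qquad b_\pm(-z)=\pm a_\pm(z). \tag{2.3}
$$

The barrier enters the analysis only through the ratios $w_\pm=a_\pm(d/2)/b_\pm(d/2)$. With $\phi=k_1d/2$, they are

$$
w_+=e^{-ikd}\,\frac{\zeta_0\cos\phi+i\zeta_1\sin\phi}{\zeta_0\cos\phi-i\zeta_1\sin\phi},\qquad
w_-=e^{-ikd}\,\frac{\zeta_0\sin\phi-i\zeta_1\cos\phi}{\zeta_0\sin\phi+i\zeta_1\cos\phi},
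$$

and have modulus one. The *thin barrier* of [3] is the limit $kd\to0$, $\phi\to0$, $\zeta_0/\zeta_1\to\infty$, with $\phi\,\zeta_0/\zeta_1\to q<\infty$. In this limit

$$
w_+=1,\qquad w_-=\frac{q-i}{q+i}. \tag{2.4}
$$

### 2.3. Propagation through the random section

For $d/2<z<L$, equations (2.1) and (2.2) give

$$
a'=\frac{ik\mu}{2}\big(a-e^{-2ikz}b\big),\qquad b'=\frac{ik\mu}{2}\big(e^{2ikz}a-b\big). \tag{2.5}
$$

This system has zero trace and is invariant under $(a,b)\mapsto(\bar b,\bar a)$. Its propagator from $d/2$ to $L$ therefore has the form

$$
\begin{pmatrix}\alpha&\bar\gamma\\ \gamma&\bar\alpha\end{pmatrix},\qquad |\alpha|^2-|\gamma|^2=1 .
$$

The transmission and reflection coefficients of the section are defined by requiring that it map $(1,R)$ to $(T,0)$. Thus $T=1/\bar\alpha$, $R=-\gamma/\bar\alpha$ and $|R|^2=1-|T|^2<1$. If the ratio $a/b$ equals $w$ at $d/2$, then at $L$ it equals

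$$
r(w)=\frac{\alpha w+\bar\gamma}{\gamma w+\bar\alpha}=r(0)+\frac{T^2w}{1-Rw}. \tag{2.6}
$$

This map preserves the unit circle. The next lemma, proved in Appendix A.1, says that it describes the whole system.

**Lemma 1.** *We have*

$$
\mathcal T=\tfrac12\,[r(w_+)-r(w_-)],\qquad w_\pm=R_1\pm T_1 .
$$

The second lemma, proved in Appendix A.2, says that rotating $w_+$ and $w_-$ together, by a uniformly distributed angle, hardly changes the mean intensity. The error is controlled by the average of $|C|$ over half a wavelength,

$$
\varepsilon=\frac k\pi\int_0^{\pi/k}|C(z)|\,dz .
$$

**Lemma 2.** *Let $g(s)=\frac12[r(e^{is}w_+)-r(e^{is}w_-)]$. For all $L>d/2\ge0$ and all $w_\pm$ of modulus one,*

$$
\left|\,\mathbb E\big[|g(0)|^2\big]-\mathbb E\Big[\frac1{2\pi}\int_0^{2\pi}|g(s)|^2ds\Big]\right|\le200\,\varepsilon^{1/3}.
$$

Two asymptotic regimes are considered in [3], and $\varepsilon\to0$ in both.

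1. In the *strongly heterogeneous white-noise regime*, $\mu(z)=\nu(z/\ell_c)$ for a fixed mixing process $\nu$, and $k\ell_c\to0$. The covariance of $\nu$ vanishes at infinity, and $\varepsilon$ is the average of its modulus over $[0,\pi/(k\ell_c)]$.
2. In the *weakly heterogeneous regime*, the correlation length is comparable to the wavelength and $\mathrm{Var}(\mu)\to0$. Here we use $\varepsilon\le\mathrm{Var}(\mu)$.

In both regimes $L/L_{\rm loc}$ is kept fixed, where $1/L_{\rm loc}=\frac{k^2}4\int_{\mathbb R}C(z)\cos(2kz)\,dz$, with the cosine replaced by $1$ in the first. Under the mixing hypotheses of [6], the moments for a single section have the classical limits [6, Sections 7.1.5 and 7.3]

$$
\mathbb E\big[|T|^{2n}\big]=e^{-L/(4L_{\rm loc})}\int_0^\infty e^{-Ls^2/L_{\rm loc}}\,\frac{2\pi s\sinh\pi s}{\cosh^2\pi s}\prod_{j=1}^{n-1}\frac{s^2+(j-\frac12)^2}{j^2}\,ds,\qquad n\ge1. \tag{2.7}
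$$

This is the only result quoted for layered media. It is also quoted in [3], and it serves only to evaluate the terms of the final series.

### 2.4. The mean transmitted intensity

The following theorem is proved in Appendix A.3. Part (ii) is [3, Theorem 1].

**Theorem 1.** *(i) For every barrier and every $L>d/2$,*

$$
\mathcal T=\frac{T^2T_1}{(1-w_+R)(1-w_-R)}, \tag{2.8}
$$

*and, with $\tau_n=\frac14|w_+^{n+1}-w_-^{n+1}|^2$,*

$$
\left|\,\mathbb E\big[|\mathcal T|^2\big]-\sum_{n=0}^\infty\tau_n\,\mathbb E\big[|T|^4(1-|T|^2)^n\big]\right|\le200\,\varepsilon^{1/3}. \tag{2.9}
$$

*(ii) For the thin barrier,*

$$
\mathcal T=T^2T_1\,[1-R]^{-1}\,[1-(2R_1-1)R]^{-1}. \tag{2.10}
$$

*In the limit of either asymptotic regime,*

$$
\mathbb E\big[|\mathcal T|^2\big]=\sum_{n=0}^\infty\tau_n\,\mathbb E\big[|T|^4(1-|T|^2)^n\big],\qquad \tau_n=\tfrac14\big|1-(2R_1-1)^{n+1}\big|^2, \tag{2.11}
$$

*with the moments of $T$ given by (2.7).*

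The series can be summed. Write $w_+/w_-=e^{2i\psi}$, so that $|T_1|^2=\sin^2\psi$ and $\tau_n=\sin^2((n+1)\psi)$. Summing geometric series gives

$$
\sum_{n=0}^\infty\tau_n|T|^4(1-|T|^2)^n=\frac{|T_1|^2\,|T|^2\,(2-|T|^2)}{|T|^4+4|T_1|^2(1-|T|^2)}.
$$

This exceeds the transmitted intensity $|T_1|^2$ of the barrier alone exactly when $2|T_1|^2<|T|^2<1$. For weak scattering, this agrees with the threshold $|T_1|<1/\sqrt2$ for enhancement found in [3].

## 3. Transmission in random waveguides

We recall the coupled mode model of [3, Section 3] in section 3.1 and state the results for it in section 3.2.

### 3.1. Setup

The waveguide has $N$ propagating modes, with wavenumbers $\beta_j>0$. After elimination of the evanescent modes, the amplitudes $\mathbf a,\mathbf b\in\mathbb C^N$ satisfy, for $0<z<L$,

$$
\begin{pmatrix}\mathbf a\\ \mathbf b\end{pmatrix}'=\mathbf E_z^{-1}\mathbf V(z)\mathbf E_z\begin{pmatrix}\mathbf a\\ \mathbf b\end{pmatrix},\qquad \mathbf E_z=\mathrm{diag}(\mathbf D_z,\mathbf D_z^{-1}),\quad \mathbf D_z=\mathrm{diag}(e^{i\beta_jz}). \tag{3.1}
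$$

The matrix process $\mathbf V$ is stationary, and $\mathbb E\|\mathbf V(0)\|\to0$ in the weakly heterogeneous regime. The solutions in the left section are the mirror images $(\mathbf b(-z),\mathbf a(-z))$ of those in the right section. The thin barrier imposes

$$
\mathbf a(0^+)=\mathbf T_1\mathbf a(0^-)+\mathbf R_1\mathbf b(0^+),\qquad \mathbf b(0^-)=\mathbf R_1\mathbf a(0^-)+\mathbf T_1\mathbf b(0^+), \tag{3.2}
$$

where $\mathbf T_1=\mathrm{diag}(t_j)$, $t_j=1/(1-iq_j)$ with $q_j$ real, and $\mathbf R_1=\mathbf T_1-\mathbf I$.

Like [3], we take the description of a single section from [6, Chapter 20] and [7]. Its propagator converges in law to a matrix $\mathbf P$ that conserves $|\mathbf a|^2-|\mathbf b|^2$ and is reciprocal. The limit scattering relations are

$$
\mathbf a(L)=\mathbf T\mathbf a(0^+)+\widetilde{\mathbf R}\mathbf b(L),\qquad \mathbf b(0^+)=\mathbf R\mathbf a(0^+)+\mathbf T^\top\mathbf b(L), \tag{3.3}
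$$

where, in terms of the $N\times N$ blocks of $\mathbf P$,

$$
\mathbf T^\top=\mathbf P_{22}^{-1},\qquad \mathbf R=-\mathbf P_{22}^{-1}\mathbf P_{21}=\mathbf R^\top,\qquad \mathbf T^*\mathbf T=\mathbf I-\mathbf R^*\mathbf R. \tag{3.4}
$$

In particular $\|\mathbf R\|<1$. We work with this limit, and quote no information on its moments. The transmission matrix of the system is defined by $\mathbf a(L)=\boldsymbol{\mathcal T}\mathbf a(-L)$ when $\mathbf b(L)=0$.

### 3.2. The mean transmissivity

The next statement contains [3, Theorems 2 and 3]. It is proved in Appendix B, with the matrix form of the parity decomposition [2, 9].

**Theorem 2.** *The transmission matrix is*

$$
\boldsymbol{\mathcal T}=\mathbf T\Big[\mathbf T_1^{-1}-\mathbf R\mathbf T_1^{-1}\mathbf R_1-\mathbf T_1^{-1}\mathbf R_1\mathbf R-\mathbf R\,\overline{\mathbf T_1^{-1}}\,\mathbf R\Big]^{-1}\mathbf T^\top. \tag{3.5}
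$$

*With $\mathcal B_{lm}=|t_l+t_m-2t_lt_m|^2-|t_l|^2-|t_m|^2$, the mean transmissivity is*

$$
\mathbb E\big[\mathrm{Tr}(\boldsymbol{\mathcal T}^*\boldsymbol{\mathcal T})\big]=\sum_{l=1}^N|t_l|^2+\sum_{l,m=1}^N\mathcal B_{lm}\,\mathbb E\big[|R_{lm}|^2\big]+O\big(\mathbb E\|\mathbf R\|^3\big), \tag{3.6}
$$

*where the implied constant depends only on $N$.*

The weak scattering approximation of [3] is (3.6) without the remainder.

## 4. Summary

The transmission formulas of Borcea and Garnier follow from two symmetries. Mirror symmetry reduces the system to one random section with two boundary conditions. Translation invariance in law justifies the averaging over the reflection phase. In layered media the average is computed by Parseval's identity, for a barrier of any thickness, and the diffusion limit is needed only to insert the known moments of one section.

## Appendix A. Proofs for randomly layered media

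### A.1. Proof of Lemma 1

Since $\gamma w_\pm+\bar\alpha\ne0$, we can scale the two solutions of section 2.2 so that $b_\pm(L)=1$. By (2.6) and (2.3),

$$
(a_\pm,b_\pm)(L)=\big(r(w_\pm),\,1\big),\qquad (a_\pm,b_\pm)(-L)=\pm\big(1,\,r(w_\pm)\big).
$$

They form a basis of solutions, and the only combination with $a(-L)=1$ and $b(L)=0$ is half their difference. Hence

$$
\mathcal T=\tfrac12[r(w_+)-r(w_-)],\qquad \mathcal R=\tfrac12[r(w_+)+r(w_-)].
$$

For $\mu=0$ we have $r(w)=w$, which gives $w_\pm=R_1\pm T_1$. $\square$

### A.2. Proof of Lemma 2

System (2.5) conserves $|a|^2-|b|^2$. For a solution with $|a|=|b|\neq0$, write $e^{2ikz}a/b=e^{i\theta}$. Then (2.5) gives

$$
\theta'=2k+k\mu(z)(1-\cos\theta). \tag{A.1}
$$

Consider this equation on the whole line, and let $\Theta_{y,z}:\mathbb R\to\mathbb R$ be its flow from $y$ to $z$. This map is increasing, and $\Theta_{y,z}(\theta)-\theta$ is $2\pi$-periodic.

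Write $e^{ikd}w_\pm=e^{i\theta_\pm}$. For $F:\mathbb R\to\mathbb R$ let $J(F)=\sin^2\frac{F(\theta_+)-F(\theta_-)}2$. Adding a constant to $F$ does not change $J(F)$, and

$$
|J(F)-J(G)|\le\tfrac12\sum_\pm|F(\theta_\pm)-G(\theta_\pm)|. \tag{A.2}
$$

With $\Theta=\Theta_{d/2,L}$ we have $r(e^{is}w_\pm)=e^{i\Theta(\theta_\pm+s)-2ikL}$, so $|g(s)|^2=J(\Theta(\cdot+s))$. Only the law of $\Theta$ matters, so by stationarity we may take $\Theta=\Theta_{0,\ell}$, where $\ell=L-d/2$.

*Adding a slab at either end.* For $s\in[0,2\pi]$ put $h=s/(2k)$. By stationarity,

$$
\Theta\circ\Theta_{-h,0}=\Theta_{-h,\ell}\ \overset{\rm law}{=}\ \Theta_{0,\ell+h}=\Theta_{\ell,\ell+h}\circ\Theta. \tag{A.3}
$$

The flow through the added slab is close to translation by $s$. We measure the difference by

$$
\delta=\sup_{0\le h\le\pi/k}\ \sup_\theta\,|\Theta_{-h,0}(\theta)-\theta-2kh|.
$$

For the right side of (A.3), use (A.2), the identity $J(\Theta+s)=|g(0)|^2$, and the fact that $\Theta_{\ell,\ell+h}$ has the law of $\Theta_{-h,0}$. This gives

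$$
\mathbb E\,\big|J(\Theta_{\ell,\ell+h}\circ\Theta)-|g(0)|^2\big|\le\mathbb E\,\delta .
$$

For the left side, (A.2) and the monotonicity of $\Theta$ give

$$
\big|J(\Theta\circ\Theta_{-h,0})-|g(s)|^2\big|\le\tfrac12\sum_\pm\big[\Theta(\theta_\pm+s+\delta)-\Theta(\theta_\pm+s-\delta)\big].
$$

Each bracket has average exactly $2\delta$ over $s\in[0,2\pi]$, because $\Theta(\theta)-\theta$ is periodic and $\delta$ does not depend on $s$. Now apply $\mathbb E\,J$ to (A.3) and average over $s$. The two estimates show that the difference in the lemma is at most $3\,\mathbb E\,\delta$.

*The size of $\delta$.* Let $M(z)=k\int_0^z\mu$, and let $M_*$ be the maximum of $|M|$ on $[-\pi/k,0]$. Integrating (A.1) by parts,

$$
\theta(0)-\theta(-h)-2kh=-M(-h)\,[1-\cos\theta(-h)]-\int_{-h}^0M\,\theta'\sin\theta\,dz .
$$

Since $|\theta'|\le4k$, we get $\delta\le(2+4\pi)M_*$. Since $M(0)=0$ and $|M'|\le k$, we have $M_*^3\le3k\int_{-\pi/k}^0M^2dz$. On this interval,

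$$
\mathbb E[M(z)^2]\le2k^2|z|\int_0^{\pi/k}|C|=2\pi k|z|\,\varepsilon .
$$

Therefore $\mathbb E[M_*^3]\le3\pi^3\varepsilon$, and Jensen's inequality gives

$$
3\,\mathbb E\,\delta\le3(2+4\pi)\,\pi\,(3\varepsilon)^{1/3}\le200\,\varepsilon^{1/3}.\qquad\square
$$

### A.3. Proof of Theorem 1

By Lemma 1 and (2.6),

$$
\mathcal T=\frac{T^2}2\Big[\frac{w_+}{1-Rw_+}-\frac{w_-}{1-Rw_-}\Big].
$$

This is (2.8), because $w_+-w_-=2T_1$. Expanding (2.6) in a geometric series gives

$$
g(s)=\frac{T^2}2\sum_{n=0}^\infty\big(w_+^{n+1}-w_-^{n+1}\big)R^n\,e^{i(n+1)s}.
$$

By Parseval's identity,

$$
\frac1{2\pi}\int_0^{2\pi}|g(s)|^2ds=\sum_{n=0}^\infty\tau_n\,|T|^4(1-|T|^2)^n .
$$

The terms are nonnegative, so expectations may be taken term by term. Since $g(0)=\mathcal T$, Lemma 2 gives (2.9).

For the thin barrier, (2.4) and Lemma 1 give $w_+=1$ and $w_-=2R_1-1$, so (2.8) becomes (2.10). Finally, $\tau_n\le1$, so the terms with $n\ge m$ in (2.9) sum to at most

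$$
\mathbb E\big[|T|^2(1-|T|^2)^m\big]\le\frac1{m+1},
$$

uniformly in all parameters. We can therefore pass to the limit term by term. Each term is a finite combination of the moments (2.7), and $\varepsilon\to0$, which proves (2.11). $\square$

## Appendix B. Proof for random waveguides

### B.1. The transmission matrix

Every solution is the sum of two solutions with $(\mathbf a,\mathbf b)(-z)=\pm(\mathbf b,\mathbf a)(z)$. For these, both conditions (3.2) reduce to $\mathbf a(0^+)=\mathbf W_\pm\mathbf b(0^+)$, with $\mathbf W_\pm=\mathbf R_1\pm\mathbf T_1$. Here $\mathbf W_-=-\mathbf I$, and $\mathbf W_+=2\mathbf T_1-\mathbf I$ is a diagonal unitary matrix, which we call $\mathbf U$. Equations (3.3) then have a unique solution for each $\mathbf b(L)$, with

$$
\mathbf a(L)=\big[\widetilde{\mathbf R}+\mathbf T(\mathbf W_\pm^{-1}-\mathbf R)^{-1}\mathbf T^\top\big]\mathbf b(L).
$$

Taking half the difference, as in Appendix A.1, gives $\boldsymbol{\mathcal T}=\mathbf T\mathbf Q\mathbf T^\top$, where

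$$
\mathbf Q=\tfrac12\big[(\mathbf U^{-1}-\mathbf R)^{-1}+(\mathbf I+\mathbf R)^{-1}\big]=(\mathbf I+\mathbf R)^{-1}\,\mathbf T_1\,(\mathbf I-\mathbf R\mathbf U)^{-1}. \tag{B.1}
$$

Let $\mathbf q=\mathrm{diag}(q_j)$. Then $\mathbf T_1^{-1}=\mathbf I-i\mathbf q$, $\mathbf U\mathbf T_1^{-1}=\mathbf I+i\mathbf q$ and $\mathbf T_1^{-1}\mathbf R_1=i\mathbf q$. Multiplying out $\mathbf Q^{-1}=(\mathbf I-\mathbf R\mathbf U)\mathbf T_1^{-1}(\mathbf I+\mathbf R)$ gives the bracket in (3.5). $\square$

### B.2. The mean transmissivity

We again add a slab at either end. Let $\mathbf P_{y,z}$ be the propagator of (3.1), and fix $h>0$. By stationarity,

$$
\mathbf E_h^{-1}\,\mathbf P_{0,L}\mathbf P_{-h,0}\,\mathbf E_h\ \overset{\rm law}{=}\ \mathbf P_{L,L+h}\mathbf P_{0,L}.
$$

Gronwall's inequality gives $\|\mathbf P_{y,y+h}-\mathbf I\|\le\exp\big(\int_y^{y+h}\|\mathbf V\|\big)-1$, so both slab propagators tend to the identity in probability. Hence $\mathbf E_h^{-1}\mathbf P\mathbf E_h$ has the law of $\mathbf P$. By (3.4), the matrix $\mathbf D_h\mathbf R\mathbf D_h$, with entries $e^{i(\beta_l+\beta_m)h}R_{lm}$, has the law of $\mathbf R$. Since $h$ is arbitrary and the $\beta_j$ are positive,

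$$
\mathbb E[R_{lm}]=\mathbb E[R_{lm}R_{l'm'}]=0\quad\text{for all indices.} \tag{B.2}
$$

By (3.4) and the cyclicity of the trace,

$$
\mathrm{Tr}(\boldsymbol{\mathcal T}^*\boldsymbol{\mathcal T})=\mathrm{Tr}\big[(\mathbf I-\mathbf R\mathbf R^*)\,\mathbf Q^*\,(\mathbf I-\mathbf R^*\mathbf R)\,\mathbf Q\big].
$$

Expand this to second order in $\mathbf R$ and $\overline{\mathbf R}$. The remainder is $O(\|\mathbf R\|^3)$, with a constant depending only on $N$. For $\|\mathbf R\|\le\frac12$ this follows from the Neumann series in (B.1). For $\frac12<\|\mathbf R\|<1$ it holds because the second order polynomial is bounded and energy conservation puts the trace in $[0,N]$.

The constant term of $\mathbf Q$ is $\mathbf T_1$. Its linear term is $\mathbf Q_1=\frac12(\mathbf U\mathbf R\mathbf U-\mathbf R)$, with entries $(2t_lt_m-t_l-t_m)R_{lm}$. By (B.2), the only terms of the expansion that can have nonzero mean are the constant $\sum_l|t_l|^2$ and those with one factor $\mathbf R$ and one factor $\overline{\mathbf R}$. The latter sum to

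$$
\mathrm{Tr}\big[\mathbf Q_1^*\mathbf Q_1-\mathbf R\mathbf R^*\mathbf T_1^*\mathbf T_1-\mathbf T_1^*\mathbf R^*\mathbf R\mathbf T_1\big]=\sum_{l,m}\mathcal B_{lm}|R_{lm}|^2 .
$$

This proves (3.6). $\square$
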